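\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\NN}{\mathcal N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\vv}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Gaussian Domination of Neumann Heat Kernels and Sharp Harnack Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The curvature-dimension condition, together with the convexity of the boundary,
is shown to hold exactly when any two Neumann heat kernel measures, taken at
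arbitrary points and times, are the images of two explicit Gaussian measures
under one Markov kernel. In particular, on a $d$-dimensional manifold with
$\Ric\ge0$ and convex or empty boundary,
$$\int_M\Phi\Big(\frac{p_s(x,z)}{p_t(y,z)}\Big)p_t(y,z)\,\dd z\le
\int_{\R^d}\Phi\Big(\frac{\bar p_s(\bar x,z)}{\bar p_t(\bar y,z)}\Big)\bar p_t(\bar y,z)\,\dd z,
\qquad s,t>0,$$
for every convex $\Phi$, where $\bar p$ is the Euclidean heat kernel and
$|\bar x-\bar y|$ is the distance from $x$ to $y$. Conversely, a single
non-affine $\Phi$ of polynomial growth recovers the curvature bound, the
dimension bound and the convexity of the boundary. Sharp estimates on the time
derivative of bounded solutions follow.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a complete connected $d$-dimensional Riemannian manifold with
distance $\rho$, whose boundary $\partial M$ may be empty. We consider
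$L=\Delta+Z$, where the vector field $Z$ is of class $C^2$, and the
$L$-diffusion process $X_t$ reflected at $\partial M$. The process is assumed
not to explode, which is automatic under statement (1) of Theorem \ref{T1}. Its
semigroup is $P_t$ and its transition probabilities are
$P_t(x,\dd z)=p_t(x,z)\dd z$. With $N$ the inward unit normal, the boundary is
called convex if it is empty or if $\II(U,U):=-\la\nabla_UN,U\ra\ge0$ on
$T\partial M$. For $K\in\R$ and $n\in[d,\infty]$, the curvature-dimension
condition of Bakry and Emery \cite{BE} reads
\begin{equation}\label{CD}
\Ric_Z(U,U):=\Ric(U,U)-\la\nabla_UZ,U\ra\ge-K|U|^2+\frac{\la Z,U\ra^2}{n-d},
\qquad U\in TM.
\end{equation}
For $n=d$ this means $Z=0$ and $\Ric\ge-K$. Put
$$a(t)=\frac{1-\e^{-2Kt}}{2K},\qquad
\sigma(t)=\Big(\frac{\e^{2Kt}-1-2Kt}{2K^2}\Big)^{1/2},$$
with $a(t)=\sigma(t)=t$ when $K=0$.

Two kinds of Harnack inequalities are attached to (\ref{CD}). The first compares
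two points at one time. Building on \cite{W97,W04}, Wang \cite{W10} showed that
for any fixed $\alpha>1$ the inequality
\begin{equation}\label{Wang}
(P_tf(x))^\alpha\le P_tf^\alpha(y)\exp\Big[\frac{\alpha\rho(x,y)^2}{4(\alpha-1)a(t)}\Big],
\qquad f\ge0,
\end{equation}
as well as its logarithmic version, is equivalent to (\ref{CD}) with $n=\infty$
together with the convexity of $\partial M$. A uniformity assumption near the
boundary is made there; see \cite[Chapter 3]{W14} for later developments. Bakry,
Gentil and Ledoux \cite{BGL} derived (\ref{Wang}) from the stronger reverse
isoperimetric inequality of \cite{BL96}. In the same vein, Koirala \cite{Ko}
recently proved that along a Ricci flow the spatial logarithmic derivative of the
heat kernel is dominated in convex order by a Gaussian variable. None of these
bounds involves the dimension.

The second kind compares two times and needs $n<\infty$. It includes the
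inequality of Li and Yau \cite{LY}, its refinement by Li and Xu \cite{LX}, the
entropic and hypercontractive forms found for $K=0$ in \cite{BL06,BBG}, and the
two-time log-Harnack inequality of \cite{W11}, which is equivalent to (\ref{CD}).

A Harnack inequality of either kind bounds one particular divergence
$$D_\Phi(\mu|\nu):=\int\Phi\Big(\frac{\dd\mu}{\dd\nu}\Big)\dd\nu,
\qquad\Phi:(0,\infty)\to\R\ \text{convex},$$
between $P_s(x,\cdot)$ and $P_t(y,\cdot)$, or a limit of such divergences. Our
aim is to bound all of them at once, with the best possible constants when $K=0$,
and to show that any one of moderate growth determines the geometry.

We first describe the model. For real $n\ge1$, let $G$ be a standard normal
variable and let $\chi\ge0$ be independent of $G$, with $\chi^2$ chi-square
distributed with $n-1$ degrees of freedom ($\chi=0$ if $n=1$). For $A>0$ and
$r\in\R$ let
$$\gamma_{A,r}=\text{the law of }\big(r+\sqrt{2A}\,G,\ \sqrt{2A}\,\chi\big)
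\text{ on }\R\times[0,\infty).$$
With respect to a measure depending only on $n$, it has the density
\begin{equation}\label{dens}
(4\pi A)^{-n/2}\exp\big[-\{(z_1-r)^2+z_2^2\}/(4A)\big].
\end{equation}
For integer $n$, the pair $(\gamma_{A,0},\gamma_{B,r})$ consists of two heat
kernel measures of $\R^n$, at times $A,B$ and with poles at distance $r$, written
in cylindrical coordinates. To $s,t>0$ and $x,y\in M$ we associate
\begin{equation}\label{ABr}
A=\sigma(s),\quad B=\sigma(t),\quad r=c(s,t)\rho(x,y),\quad
c(s,t)=\frac{\sigma(t)-\sigma(s)}{\int_s^t\sigma'\sqrt{a/\sigma}\,\dd\tau},
\end{equation}
where $c(t,t)=\sqrt{\sigma(t)/a(t)}$. For $K=0$ this is just
$(A,B,r)=(s,t,\rho(x,y))$.

\emph{When $n=\infty$, only $s=t$ is allowed in the two theorems below.} For
$A=B$ the likelihood ratio of the model does not involve $n$, and the model and
the constants are then read with $n=1$.

\begin{thm}\label{T1}
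Let $K\in\R$ and $n\in[d,\infty]$. The following statements are equivalent. In
$(2)$--$(6)$, $s,t>0$ and $x,y\in M$ are arbitrary, $A,B,r$ are given by
$(\ref{ABr})$, and $f$ is bounded and measurable.
\begin{enumerate}
\item[$(1)$] $\partial M$ is convex and $(\ref{CD})$ is satisfied.
\item[$(2)$] There is a Markov kernel $\Pi$ from $\R\times[0,\infty)$ to $M$,
depending on $s,t,x,y$, such that
$$P_s(x,\cdot)=\gamma_{A,0}\Pi,\qquad P_t(y,\cdot)=\gamma_{B,r}\Pi.$$
\item[$(3)$] For every convex $\Phi:(0,\infty)\to\R$,
\begin{equation}\label{D}
D_\Phi\big(P_s(x,\cdot)\,|\,P_t(y,\cdot)\big)\le D_\Phi(\gamma_{A,0}|\gamma_{B,r}).
\end{equation}
\item[$(4)$] For every $\alpha>1$, whenever $A<\alpha B$ and $f\ge0$,
\begin{equation}\label{H}
(P_sf(x))^\alpha\le P_tf^\alpha(y)\Big(\frac BA\Big)^{\frac n2}
\Big(\frac{(\alpha-1)B}{\alpha B-A}\Big)^{\frac{n(\alpha-1)}2}
\exp\Big[\frac{\alpha r^2}{4(\alpha B-A)}\Big].
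\end{equation}
\item[$(5)$] The assertion in $(4)$ holds for one $\alpha>1$.
\item[$(6)$] For $f\ge1$,
\begin{equation}\label{LH}
P_s\log f(x)\le\log P_tf(y)+\frac{r^2}{4B}+\frac n2\Big(\frac AB-1-\log\frac AB\Big).
\end{equation}
\end{enumerate}
\end{thm}

For $K=0$ and integer $n$, (\ref{D}) is an equality on $\R^n$ for all
$\Phi,s,t,x,y$, so it cannot be improved. At $s=t$, (\ref{H}) and (\ref{LH}) are
the inequalities of \cite{W10}. For $K=0$ and $s<t$, letting
$\alpha\downarrow1$ in (\ref{H}) gives the Li--Yau inequality
$$P_sf(x)\le P_tf(y)\,(t/s)^{n/2}\e^{\rho(x,y)^2/(4(t-s))}.$$

Some special cases are close to known results. For $s=t$ and
$\partial M=\emptyset$, the implication from (1) to (2) and (3) is a
reformulation of \cite[Corollary 2.2]{BGL}. For $K=0$ and $x=y$, (\ref{H}) is a
limiting case of the hypercontractive bound in \cite[Theorem 4.1]{BBG}. The main
new assertions, to our knowledge, are (2) and (3) for $s\ne t$. For $K\ne0$ and
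$n<\infty$ we do not claim that the constants are optimal, nor that (\ref{LH})
improves every inequality in \cite{W11}.

The return to (1) will follow from a stronger statement. It is local, it needs no
uniform control of the boundary, and $\Phi$ need be neither smooth nor strictly
convex.

\begin{thm}\label{T2}
Let $K\in\R$, $n\in[d,\infty]$, and let $\Phi$ be convex and not affine, with
\begin{equation}\label{growth}
|\Phi(u)|\le C(u^p+u^{-p}),\qquad u>0,
\end{equation}
for some $C,p>0$. Suppose that every point of $M$ has a neighborhood in which
$(\ref{D})$ holds for all $x,y$ and all sufficiently small $s\le t$. Then
$\partial M$ is convex and $(\ref{CD})$ is satisfied.
\end{thm}

For instance, taking $\Phi(u)=|u-1|$, we see that the familiar total variation
bound
$$\sup_{S\subset M}|P_t(x,S)-P_t(y,S)|\le\PP\Big(|G|\le\frac{\rho(x,y)}{\sqrt{8a(t)}}\Big)$$
already forces $\Ric_Z\ge-K$ and $\II\ge0$.

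Section 2 collects general facts on divergences. Theorem \ref{T1} is proved in
Section 3, by means of a Bessel process driven by the component of the noise
along the gradient of the solution. Theorem \ref{T2} is proved in Section 4.
Section 5 applies the method to bounded solutions of the heat equation. Two
short-time Gaussian approximations are postponed to the Appendix.

\section{Some properties of divergences}

In this section a \emph{pair} $(\mu,\nu)$ consists of two equivalent probability
measures on a Polish space, and $\ell=\dd\mu/\dd\nu$. We write $\|\cdot\|$ for
the total variation norm and $\NN(m,v)$ for the normal law with mean $m$ and
variance $v$. For $\lambda>0$ let
\begin{equation}\label{Hl}
H_\lambda(\mu|\nu)=\sup_{0\le f\le1}\{\mu(f)-\lambda\nu(f)\}-(1-\lambda)^+.
\end{equation}
This equals $\nu((\ell-\lambda)^+)$ for $\lambda\ge1$ and
$\nu((\lambda-\ell)^+)$ for $\lambda\le1$. Hence $H_\lambda\ge0$,
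\begin{equation}\label{sym}
H_\lambda(\mu|\nu)=\lambda H_{1/\lambda}(\nu|\mu),
\end{equation}
and Taylor's formula at $1$ together with Tonelli's theorem gives
\begin{equation}\label{rep}
D_\Phi(\mu|\nu)=\Phi(1)+\int_{(0,\infty)}H_\lambda(\mu|\nu)\,\Phi''(\dd\lambda).
\end{equation}
The first proposition is Blackwell's theorem \cite{Bl}. We recall the argument.

\begin{prp}\label{P1}
For two pairs $(\mu,\nu)$ and $(\mu',\nu')$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $H_\lambda(\mu|\nu)\le H_\lambda(\mu'|\nu')$ for all $\lambda>0$;
\item[\rm(ii)] $D_\Phi(\mu|\nu)\le D_\Phi(\mu'|\nu')$ for all convex $\Phi$;
\item[\rm(iii)] $\mu=\mu'\Pi$ and $\nu=\nu'\Pi$ for some Markov kernel $\Pi$.
\end{enumerate}
\end{prp}

\begin{proof}
By (\ref{Hl}), (iii) implies (i), and by (\ref{rep}), (i) implies (ii). Under
(ii), Strassen's theorem \cite{St} provides random variables $\xi,\xi'$,
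distributed as $\ell$ under $\nu$ and as $\ell'$ under $\nu'$, with
$\E(\xi'|\xi)=\xi$. Given $(\xi,\xi')$, draw $Y$ from $\nu(\cdot|\ell=\xi)$ and,
independently, $Y'$ from $\nu'(\cdot|\ell'=\xi')$. Let $\Pi$ be the conditional
law of $Y$ given $Y'$. Then $\nu'\Pi=\nu$ and
$\mu'\Pi f=\E[\xi'f(Y)]=\E[\xi f(Y)]=\mu(f)$.
\end{proof}

Next we show that an infinitesimal comparison can be integrated without loss
along an exponential family. The reason is that the extremal sets in (\ref{Hl})
are then the same for all parameters.

\begin{prp}\label{P2}
Let $\nu_\tau=\e^{\xi(\tau)T-\psi(\tau)}\nu$, $\tau\in[\tau_0,\tau_1]$, be
probability measures, where $\nu$ is $\sigma$-finite, $\xi,\psi\in C^1$,
$\xi'>0$, and the function $T$ is integrable under $\nu_{\tau_0}$ and
$\nu_{\tau_1}$. Let $S_\tau=\xi'(\tau)T-\psi'(\tau)$. If
$F\in C^1([\tau_0,\tau_1])$ satisfies
$$F'(\tau)-\lambda F(\tau)\le\nu_\tau\big((S_\tau-\lambda)^+\big),
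\qquad\lambda\in\R,\ \tau\in[\tau_0,\tau_1],$$
then
$$F(\tau_1)-\kappa F(\tau_0)\le H_\kappa(\nu_{\tau_1}|\nu_{\tau_0})+(1-\kappa)^+,
\qquad\kappa>0.$$
\end{prp}

\begin{proof}
Since $\xi(\tau_1)>\xi(\tau_0)$, we may choose $q\in\R$ such that
$\lambda(\tau):=\xi'(\tau)q-\psi'(\tau)$ has integral $\log\kappa$ over
$[\tau_0,\tau_1]$. Let $\bar F(\tau)=\nu_\tau(T>q)$. As
$\{S_\tau>\lambda(\tau)\}=\{T>q\}$, differentiating under the integral gives
$$\bar F'(\tau)-\lambda(\tau)\bar F(\tau)=\nu_\tau\big((S_\tau-\lambda(\tau))^+\big).$$
Thus $(F-\bar F)'\le\lambda(\tau)(F-\bar F)$, and so
$(F-\bar F)(\tau_1)\le\kappa(F-\bar F)(\tau_0)$. It remains to bound
$\bar F(\tau_1)-\kappa\bar F(\tau_0)$ by (\ref{Hl}).
\end{proof}

The last two propositions serve for Theorem \ref{T2}.

\begin{prp}\label{P3}
Let $\Phi$ be convex and satisfy $(\ref{growth})$. Let $(\mu_\vv,\nu_\vv)$ and
$(\mu'_\vv,\nu'_\vv)$ be pairs on the same space with
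$\|\mu_\vv-\mu_\vv'\|+\|\nu_\vv-\nu_\vv'\|=O(\vv^q)$ as $\vv\to0$. If
\begin{equation}\label{mom}
\limsup_{\vv\to0}\nu_\vv\big((\dd\mu_\vv/\dd\nu_\vv)^j\big)<\infty,\qquad j\in\mathbb Z,
\end{equation}
then $D_\Phi(\mu_\vv|\nu_\vv)\le D_\Phi(\mu_\vv'|\nu_\vv')+o(\vv^{q'})$ for every
$q'<q$.
\end{prp}

\begin{proof}
Convexity and (\ref{growth}) give $\Phi''([R^{-1},R])\le C'R^{p+1}$ for $R\ge1$.
For $j\ge1$ we have $(\ell-\lambda)^+\le\ell^{j+1}\lambda^{-j}$ and
$(\lambda-\ell)^+\le\lambda^j\ell^{1-j}$. So (\ref{mom}) yields
$H_\lambda(\mu_\vv|\nu_\vv)\le C_j\min(\lambda,\lambda^{-1})^j$ for small $\vv$.
Take $R=\vv^{-\eta}$ with $0<(p+2)\eta<q-q'$. Summing over dyadic intervals, the
part of (\ref{rep}) for $(\mu_\vv,\nu_\vv)$ outside $[R^{-1},R]$ is smaller than
any power of $\vv$. On $[R^{-1},R]$, (\ref{Hl}) gives
$H_\lambda(\mu_\vv|\nu_\vv)\le H_\lambda(\mu'_\vv|\nu'_\vv)+O(R\vv^q)$. Since
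$H_\lambda(\mu_\vv'|\nu_\vv')\ge0$ for all $\lambda$, the total error is
$O(R^{p+2}\vv^q)=o(\vv^{q'})$.
\end{proof}

\begin{prp}\label{P4}
Let $\Phi$ be as in Theorem $\ref{T2}$, and put
$\Psi(m,v)=D_\Phi(\NN(0,v)|\NN(m,1))$. For every $m_0>0$, $\Psi$ is $C^1$ near
$(m_0,1)$ and $\partial_m\Psi(m_0,1)>0$.
\end{prp}

\begin{proof}
We have $\Psi=\E\Phi(\e^Q)$ with
$Q=\frac12G^2-\frac1{2v}(m+G)^2-\frac12\log v$. For $m>0$ this is a non-constant
polynomial in $G$, so its law has no atoms. The function $\Phi$ is locally
Lipschitz. Off a countable set it has a continuous derivative, of polynomial
growth in $u$ and $1/u$. By dominated convergence, near $(m_0,1)$ the gradient
$\nabla\Psi=\E[\Phi'(\e^Q)\e^Q\nabla_{m,v}Q]$ exists and is continuous. At $v=1$
the variable $\partial_mQ=-(m+G)$ is standard normal under $\e^Q\PP$, whence
$$\partial_m\Psi(m,1)=\E\big[G\,\Phi'(\e^{mG+m^2/2})\big].$$
This is positive because $\Phi'$ is non-decreasing and not constant.
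\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $\mathscr A$ be the set of smooth $f:M\to[0,1]$ which are constant outside a
compact subset of $M\setminus\partial M$. We use the following standard facts,
valid under (1) for $f\in\mathscr A$ (see \cite{Q} and \cite[Chapter 3]{W14}):
\begin{equation}\label{std}
\partial_tP_tf=LP_tf=P_tLf,\qquad NP_tf|_{\partial M}=0,\qquad
|\nabla P_tf|\le\e^{Kt}\|\nabla f\|_\infty.
\end{equation}
By Schauder estimates, $P_tf$ and $\nabla P_tf$ are of class $C^{1,2}$ on
$(0,\infty)\times M$. Let $\theta=\sigma'/\sigma$. The following infinitesimal
form of (2) is the main step.

\begin{prp}\label{key}
Assume $(1)$. Let $b\in\{0,1\}$, with $b=0$ if $n=\infty$. For $t>0$ and $v\ge0$
put
\begin{equation}\label{S}
S=\frac{b\,\theta(t)}2\,(G^2+\chi^2-n)+\frac{v}{\sqrt{2a(t)}}\,G.
\end{equation}
Then
\begin{equation}\label{inf}
b\,LP_tf+v|\nabla P_tf|-\lambda P_tf\le\E(S-\lambda)^+,\qquad f\in\mathscr A,\ \lambda\in\R.
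\end{equation}
\end{prp}

\begin{proof}
Condition (\ref{CD}) persists when $n$ is increased, and the right side of
(\ref{inf}) is continuous in $n$. So we may assume $n>1$. When $b=0$, all terms
carrying the factor $b$ are to be omitted. Let
$$k(t)=\e^{Kt},\quad\varphi(t)=\frac{\sinh Kt}K,\quad J(t)=\sigma(t)^2,\quad
\omega(t)=\int_0^tk(s)^2\dd s,$$
with $\varphi(t)=t$ if $K=0$. Then $\varphi(0)=J(0)=0$ and
\begin{equation}\label{id}
J'=2\varphi k,\qquad k=\varphi'+K\varphi,\qquad\theta=\omega/J,\qquad a=\varphi^2/\omega.
\end{equation}

(a) \emph{The gradient.} Fix $x\in M$, $t>0$ and $\delta>0$. Let $X_s$ start at
$x$, and let $l_s$ be its local time on $\partial M$. Write $\sqrt2\,\dd W_s$ for
its driving noise, regarded as an element of $T_{X_s}M$ through the moving frame.
For $s\in[0,t)$ set
$$u=P_{t-s}f,\qquad g=\sqrt{|\nabla u|^2+\delta^2},\qquad e=\nabla u/g,$$
all evaluated at $X_s$. The Neumann condition gives
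$\frac12N|\nabla u|^2=\II(\nabla u,\nabla u)$ on $\partial M$. So, by the
formulas of Bochner and It\^o,
\begin{equation}\label{dg}
\begin{split}
\dd g={}&\sqrt2\,\Hess_u(e,\dd W_s)+\frac{\II(\nabla u,\nabla u)}g\,\dd l_s\\
&+\frac{|\Hess_u|^2-|\Hess_u(e,\cdot)|^2+\Ric_Z(\nabla u,\nabla u)}g\,\dd s.
\end{split}
\end{equation}
We estimate the last term as in the usual self-improvement of (\ref{CD}) (cf.\
\cite{BQ}). The matrix $Q=I-e\otimes e$ is positive definite, and the
Cauchy--Schwarz inequality for $Q^{1/2}$ and $Q^{1/2}\Hess_u$ gives
$$\big(\Delta u-\Hess_u(e,e)\big)^2\le(d-|e|^2)\big(|\Hess_u|^2-|\Hess_u(e,\cdot)|^2\big).$$
Let $\eta=Lu-\Hess_u(e,e)$. By (\ref{CD}) and the Cauchy--Schwarz inequality once
more,
\begin{equation}\label{G2}
|\Hess_u|^2-|\Hess_u(e,\cdot)|^2+\Ric_Z(\nabla u,\nabla u)
\ge\frac{\eta^2}{n-|e|^2}-K|\nabla u|^2.
\end{equation}

(b) \emph{The Bessel process.} Take a real Brownian motion $W'$ independent of
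$W$. By L\'evy's theorem,
$$\dd\beta_s=\la e,\dd W_s\ra+(\delta/g)\,\dd W_s'$$
defines a Brownian motion. From now on $k,\varphi,\varphi',J$ without an argument
are evaluated at $t-s$. Let
\begin{align*}
\dd R_s&=b\sqrt2\,k\,\dd\beta_s+\frac{b(n-1)k^2}{R_s}\,\dd s,&R_0&=\frac{J(t)v}{\varphi(t)},\\
\dd\Lambda_s&=\frac{kR_s}{\sqrt2}\,\dd\beta_s,&\Lambda_0&=0.
\end{align*}
For $b=1$, $R$ is the $n$-dimensional Bessel process driven by $\beta$ and run
with the deterministic clock $2\int k^2\dd s$. It is the square root of the strong
solution of the squared Bessel equation, and since $n>1$ it satisfies the
equation above (see \cite[Chapter XI]{RY}). Taking expectations in that equation
shows that $\E\int_0^tR_s^{-1}\dd s<\infty$. Moreover, $R_t^2$ has the law of
$(R_0+\sqrt{2\omega(t)}\,G)^2+2\omega(t)\chi^2$. By It\^o's formula,
$\Lambda_t=\frac14(R_t^2-R_0^2)-\frac n2\omega(t)$. For $b=0$, $R$ is constant
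and $\Lambda_t$ is Gaussian. In both cases, by (\ref{id}),
\begin{equation}\label{law}
\Lambda_t\overset{\rm law}=\frac{b\,\omega(t)}2(G^2+\chi^2-n)+R_0\sqrt{\omega(t)/2}\;G=J(t)S.
\end{equation}
Note that the law of $(R,\Lambda)$ depends neither on $f$ nor on $\delta$.

(c) \emph{The submartingale.} Consider
$$Y_s=bJ\,Lu+\varphi R_sg+\Lambda_su.$$
By (\ref{std}), $u$ and $Lu=P_{t-s}Lf(X_s)$ are bounded martingales, and
$\dd u=\sqrt2\la\nabla u,\dd W_s\ra$. The covariations are
$$\dd\la R,g\ra=2bk\,\Hess_u(e,e)\,\dd s,\qquad
\dd\la\Lambda,u\ra=kR\,\frac{|\nabla u|^2}g\,\dd s.$$
The local time term in (\ref{dg}) is non-negative. By (\ref{G2}), the coefficient
of $\dd s$ in $\dd Y_s$ is at least
\begin{align*}
&-bJ'Lu-\varphi'Rg+\frac{\varphi R}g\Big(\frac{\eta^2}{n-|e|^2}-K|\nabla u|^2\Big)\\
&\qquad+\frac{b(n-1)\varphi k^2g}R+2b\varphi k\,\Hess_u(e,e)+\frac{kR|\nabla u|^2}g.
\end{align*}
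By (\ref{id}) this equals
$$\varphi\Big\{\frac{R\eta^2}{(n-|e|^2)g}-2bk\eta+\frac{b(n-1)k^2g}R\Big\}
-\frac{\varphi'R\delta^2}g.$$
Minimizing over $\eta$, the expression in braces is at least
$$-\frac{bk^2g(1-|e|^2)}R=-\frac{bk^2\delta^2}{gR}.$$
Since $g\ge\delta$, there is a constant $C=C(K,t)$ such that
$$Y_s+C\delta\int_0^s(R_\tau+bR_\tau^{-1})\,\dd\tau$$
is a local submartingale on $[0,t)$. As $u,g,Lu$ are bounded, it is dominated by
an integrable random variable. Also $Y_s\to\Lambda_tf(X_t)$ as $s\uparrow t$,
because $\varphi(0)=J(0)=0$. Therefore
$$J(t)\big(b\,LP_tf+v|\nabla P_tf|\big)(x)\le Y_0\le\E[\Lambda_tf(X_t)]+O(\delta).$$
Subtract $\lambda J(t)P_tf(x)=\lambda J(t)\E f(X_t)$ from both sides. Since
$0\le f\le1$, (\ref{law}) gives
$$\E\big[(\Lambda_t-\lambda J(t))f(X_t)\big]\le J(t)\,\E(S-\lambda)^+.$$
Letting $\delta\to0$ we obtain (\ref{inf}).
\end{proof}

Submartingale proofs of dimension-free isoperimetric inequalities appear in
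\cite{BM}, and the weights in (\ref{id}) correspond to those of \cite{LX}. The
additional ingredient here is the process $R$, which carries the dimension.

\begin{proof}[Proof of Theorem $\ref{T1}$]
(a) \emph{$(1)$ implies $(2)$ and $(3)$.} Statement (2) is unchanged when $(s,x)$
and $(t,y)$ are exchanged, as the reflection $z_1\mapsto r-z_1$ shows. So let
$s\le t$. Fix $f\in\mathscr A$ and $\rho_1>\rho(x,y)$, and put
$r_1=c(s,t)\rho_1$.

Suppose first that $s<t$. Let $w=r_1/(B-A)$ and
$v(\tau)=w\sigma'(\tau)\sqrt{a(\tau)/\sigma(\tau)}$. By (\ref{ABr}),
$\int_s^tv\,\dd\tau=\rho_1$. Hence there is a $C^1$ curve
$(x_\tau)_{\tau\in[s,t]}$ from $x$ to $y$ with $|\dot x_\tau|\le v(\tau)$. Let
$$F(\tau)=P_\tau f(x_\tau),\qquad\nu_\tau=\gamma_{\sigma(\tau),\,w\sigma(\tau)}.$$
By (\ref{dens}), the logarithm of the density of $\nu_\tau$ is
\begin{equation}\label{exp}
-\frac{|z|^2}{4\sigma(\tau)}+\frac{wz_1}2-\frac{w^2\sigma(\tau)}4-\frac n2\log(4\pi\sigma(\tau)).
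\end{equation}
So $(\nu_\tau)$ is a family as in Proposition \ref{P2}, with $T=|z|^2$,
$\xi=-1/(4\sigma)$ and
$$S_\tau=\sigma'\Big(\frac{|z|^2}{4\sigma^2}-\frac{w^2}4-\frac n{2\sigma}\Big).$$
Substituting $z=(w\sigma+\sqrt{2\sigma}\,G,\sqrt{2\sigma}\,\chi)$, we see that
under $\nu_\tau$ it has the law of
$$\frac\theta2(G^2+\chi^2-n)+\frac{w\sigma'}{\sqrt{2\sigma}}\,G.$$
This is (\ref{S}) at time $\tau$ with $b=1$ and $v=v(\tau)$. Since
$F'(\tau)\le(LP_\tau f+v(\tau)|\nabla P_\tau f|)(x_\tau)$, Proposition \ref{key}
provides the hypothesis of Proposition \ref{P2}. After a translation in $z_1$ we
obtain
\begin{equation}\label{two}
P_tf(y)-\kappa P_sf(x)\le H_\kappa(\gamma_{B,r_1}|\gamma_{A,0})+(1-\kappa)^+,\qquad\kappa>0.
\end{equation}

If $s=t$, take a curve $(x_\tau)_{\tau\in[0,1]}$ from $x$ to $y$ with speed at
most $\rho_1$, and let $F(\tau)=P_tf(x_\tau)$ and $\nu_\tau=\gamma_{A,\tau r_1}$.
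Now $T=z_1$, and $S_\tau$ has the law of
$r_1G/\sqrt{2A}=\rho_1G/\sqrt{2a(t)}$. So (\ref{two}) follows in the same way,
with $b=0$.

Let $\rho_1\downarrow\rho(x,y)$ in (\ref{two}). Since $\partial M$ is a null set,
every measurable $f:M\to[0,1]$ is an almost everywhere limit of functions in
$\mathscr A$. Hence
$H_\kappa(P_t(y,\cdot)|P_s(x,\cdot))\le H_\kappa(\gamma_{B,r}|\gamma_{A,0})$ for
all $\kappa>0$. By (\ref{sym}) and Proposition \ref{P1} this gives (2), and (2)
is equivalent to (3).

(b) \emph{The remaining implications.} Gaussian integration in (\ref{dens}) shows
that, for real $j$ with $jB+(1-j)A>0$,
\begin{equation}\label{Ren}
\int\Big(\frac{\dd\gamma_{A,0}}{\dd\gamma_{B,r}}\Big)^j\dd\gamma_{B,r}
=\Big(\frac{A^{1-j}B^j}{jB+(1-j)A}\Big)^{\frac n2}
\exp\Big[\frac{j(j-1)r^2}{4(jB+(1-j)A)}\Big].
\end{equation}
Thus the constant in (\ref{H}) is $D_\Phi(\gamma_{A,0}|\gamma_{B,r})^{\alpha-1}$
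for $\Phi(u)=u^{\alpha/(\alpha-1)}$. Differentiating at $j=1$, the additive
constant in (\ref{LH}) is $D_\Phi(\gamma_{A,0}|\gamma_{B,r})$ for
$\Phi(u)=u\log u$. On the other hand, for any pair $(\mu,\nu)$ one has the
dualities
$$\sup_{f\ge0}\frac{\mu(f)^\alpha}{\nu(f^\alpha)}=\nu\big(\ell^{\frac\alpha{\alpha-1}}\big)^{\alpha-1},
\qquad\sup_{f\ge1}\{\mu(\log f)-\log\nu(f)\}=\nu(\ell\log\ell),$$
the suprema being over bounded $f$ (cf.\ \cite[Proposition 2.4]{W10}). So
(\ref{H}) and (\ref{LH}) are each equivalent to (\ref{D}) for the corresponding
$\Phi$. Hence (3) implies (4), (5) and (6), and (4) implies (5). Both functions
$\Phi$ satisfy (\ref{growth}), and $s\le t$ ensures $A<\alpha B$. So each of (5)
and (6) implies (1) by Theorem \ref{T2}, which we prove next.
\end{proof}

\section{Proof of Theorem \ref{T2}}

The Taylor expansions used in \cite{W10,W11} are not available for a general
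$\Phi$. Instead we project the two heat kernel measures onto a line, where they
are Gaussian up to a small error in total variation. Let $\Psi$ be as in
Proposition \ref{P4} and let $m_0=2^{-1/2}$. By (\ref{Ren}), condition
(\ref{mom}) holds for $(\NN(0,v),\NN(m,1))$ when $(m,v)\to(m_0,1)$. It also holds
for $(\gamma_{A,0},\gamma_{B,r})$ when $A/B\to1$ and $r^2/B$ stays bounded.

\medskip
(a) \emph{The curvature-dimension condition.} Fix an interior point $o$, a unit
vector $e\in T_oM$ and $\kappa\ge0$, with $\kappa=0$ if $n=\infty$. Taking the
signed distance to a suitable hypersurface through $o$, we find a smooth function
$h$ near $o$ with
$$|\nabla h|\equiv1,\quad h(o)=0,\quad\nabla h(o)=e,\quad\Hess_h(o)=\kappa(I-e\otimes e).$$
Extend $h$ measurably to $M$. By Bochner's formula,
\begin{equation}\label{b}
\begin{split}
b_0&:=Lh(o)=(d-1)\kappa+\la Z,e\ra,\\
b_1&:=\la\nabla Lh,\nabla h\ra(o)=-(d-1)\kappa^2-\Ric_Z(e,e).
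\end{split}
\end{equation}
For small $\vv>0$ take
$$x=o,\qquad y=\exp_o(\vv e),\qquad t=\vv^2,\qquad s=\vv^2-\kappa\vv^3,$$
so that $h(y)=\rho(x,y)=\vv$. By Lemma \ref{A1}, the images of $P_s(x,\cdot)$ and
$P_t(y,\cdot)$ under $h$ are within $O(\vv^3)$ of two normal laws. The difference
of their means is
$$\vv+tLh(y)-sLh(x)=\vv+\vv^3(b_1+\kappa b_0)+O(\vv^4),$$
and their variances are $2s(1+b_1\vv^2+O(\vv^3))$ and $2t(1+b_1\vv^2+O(\vv^3))$.
An affine map turns them into $\NN(0,v)$ and $\NN(m,1)$, where
$$m=m_0\Big(1+\frac{\vv^2}2(b_1+2\kappa b_0)\Big)+O(\vv^3),\qquad v=1-\kappa\vv+O(\vv^3).$$
Propositions \ref{P3} and \ref{P1} now give
\begin{equation}\label{low}
\Psi(m,v)\le D_\Phi\big(P_s(x,\cdot)|P_t(y,\cdot)\big)+o(\vv^2).
\end{equation}

We claim that, on the side of the model,
\begin{equation}\label{up}
D_\Phi(\gamma_{A,0}|\gamma_{B,r})\le\Psi(m',v')+o(\vv^2),
\end{equation}
where
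$$m'=m_0\Big(1+\frac{\vv^2}2\big(K+(n-1)\kappa^2\big)\Big)+O(\vv^3),\qquad
v'=1-\kappa\vv+O(\vv^3).$$
Indeed, $\sigma(\tau)/\tau$ and $a(\tau)/\tau$ are smooth and positive up to
$\tau=0$, and $t-s=O(\vv^3)$. Hence
$$\frac AB=1-\kappa\vv+O(\vv^3),\qquad
\frac r{\sqrt B}=\frac{\vv}{\sqrt{a(t)}}+O(\vv^3)=1+\frac{K\vv^2}2+O(\vv^3).$$
If $\kappa=0$, the left side of (\ref{up}) equals $\Psi(r/\sqrt{2B},1)$ and the
claim follows.

Let $\kappa>0$ and $w=r/(B-A)$. Translate the model pair to
$(\gamma_{A,wA},\gamma_{B,wB})$. By (\ref{exp}) its likelihood ratio is a
function of $|z|$. So passing to the images under $z\mapsto|z|$ changes neither
$D_\Phi$ nor the moments in (\ref{mom}). These images are the laws of the Bessel
process with generator $\partial_z^2+\frac{n-1}z\partial_z$, started at $wA$ and
observed at time $A$, respectively started at $wB$ and observed at time $B$. Both
$wA$ and $wB$ equal $\kappa^{-1}+O(\vv)$. Apply Lemma \ref{A1} to this process
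near $\kappa^{-1}$, with $h(z)=z$. The two laws are within $O(\vv^3)$ of normal
laws with means $wA+(n-1)/w$ and $wB+(n-1)/w$, which differ by $r$, and with
variances
$$2A\big(1-(n-1)\kappa^2\vv^2+O(\vv^3)\big),\qquad2B\big(1-(n-1)\kappa^2\vv^2+O(\vv^3)\big).$$
Proposition \ref{P3} then yields (\ref{up}).

Combining (\ref{D}), (\ref{low}) and (\ref{up}), we get
$\Psi(m,v)\le\Psi(m',v')+o(\vv^2)$. Here $v-v'=O(\vv^3)$ and $m-m'=O(\vv^2)$, so
Proposition \ref{P4} forces
$$b_1+2\kappa b_0\le K+(n-1)\kappa^2.$$
By (\ref{b}) this means
$$\Ric_Z(e,e)\ge-K+2\kappa\la Z,e\ra-(n-d)\kappa^2,$$
where for $n=\infty$ the terms in $\kappa$ are absent. For $n<\infty$, replacing
$e$ by $-e$ extends this to all $\kappa\in\R$. If $d<n<\infty$ we take
$\kappa=\la Z,e\ra/(n-d)$. If $n=d$, letting $\kappa\to\pm\infty$ gives
$\la Z,e\ra=0$. In every case (\ref{CD}) holds in the interior, and hence on $M$.

\medskip
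(b) \emph{The convexity of the boundary.} We may assume $d\ge2$. Let
$o\in\partial M$, and let $e\in T_o\partial M$ be a unit eigenvector of $\II$
with eigenvalue $k_1$. Let $y_\vv$ be the point at parameter $\vv$ on the
geodesic of $\partial M$ issued from $(o,e)$, so that $0<\rho(o,y_\vv)\le\vv$.
Take $s=t=\vv^2$. By Lemma \ref{A2}, Propositions \ref{P3} and \ref{P1}, and
(\ref{D}),
\begin{align*}
\Psi(m_0v_\vv^{-1/2},1)&\le D_\Phi\big(P_t(o,\cdot)|P_t(y_\vv,\cdot)\big)+o(\vv)\\
&\le\Psi\big(\vv/\sqrt{2a(\vv^2)},1\big)+o(\vv)=\Psi(m_0,1)+o(\vv),
\end{align*}
where we have used that $\Psi(\cdot,1)$ is increasing. Since
$v_\vv^{-1/2}=1-\frac{4k_1}{3\sqrt\pi}\vv+o(\vv)$ and $\partial_m\Psi(m_0,1)>0$,
we conclude that $k_1\ge0$. \qed

\section{Time derivatives of bounded solutions}

For bounded solutions of the heat equation, the Li--Yau lower bound on the time
derivative has an upper counterpart, which goes back to Hamilton \cite{Ha}.
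Proposition \ref{key} gives both bounds in a form that is optimal for $K=0$.
Define $I_n:[0,1]\to[0,\infty)$ by $I_n(1)=0$ and
$$I_n\Big(\frac1{\Gamma(n/2)}\int_0^q\tau^{\frac n2-1}\e^{-\tau}\dd\tau\Big)
=\frac{q^{n/2}\e^{-q}}{\Gamma(n/2)},\qquad q\ge0.$$

\begin{thm}\label{T3}
Assume statement $(1)$ of Theorem $\ref{T1}$ with $n<\infty$. Then for measurable
$f:M\to[0,1]$ and $t>0$,
\begin{equation}\label{time}
-\theta(t)I_n(P_tf)\le LP_tf\le\theta(t)I_n(1-P_tf).
\end{equation}
Consequently,
\begin{equation}\label{norm}
\|LP_t\|_{L^\infty\to L^\infty}\le\frac{2\theta(t)}{\Gamma(n/2)}\Big(\frac n{2\e}\Big)^{n/2}.
\end{equation}
For $K=0$ one has $\theta(t)=1/t$, and for integer $n$ all three bounds are then
attained on $\R^n$.
\end{thm}

\begin{proof}
By approximation and local Schauder estimates, (\ref{inf}) extends to measurable
$f:M\to[0,1]$. Let $u=P_tf(x)$. We may assume $0<u<1$, since otherwise $f$ is
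almost everywhere constant. The variable $Y=(G^2+\chi^2)/2$ has the Gamma law
with shape $n/2$. Choose $q$ with $\PP(Y>q)=u$, and apply (\ref{inf}) with $b=1$,
$v=0$ and $\lambda=\theta(t)(q-n/2)$. This gives
$$LP_tf(x)\le\theta(t)\,\E\big[(Y-n/2)1_{\{Y>q\}}\big]
=\theta(t)\frac{q^{n/2}\e^{-q}}{\Gamma(n/2)}=\theta(t)I_n(1-u).$$
The lower bound follows on replacing $f$ by $1-f$. Since $q^{n/2}\e^{-q}$ is
largest at $q=n/2$, applying (\ref{time}) to $(1+f)/2$ for $|f|\le1$ gives
(\ref{norm}). On $\R^n$, indicators of balls centered at $x$ and of their
complements give equality in (\ref{time}). The function
$\mathrm{sign}(|\cdot-x|^2-2nt)$ gives equality in (\ref{norm}).
\end{proof}

The classical gradient estimates use only the lower end of the range of $S$.
Indeed, for $b=1$ we have $\E S=0$ and $S\ge\lambda_0:=-n\theta/2-v^2/(4a\theta)$.
Apply (\ref{inf}) to $1-f$ with $\lambda=\lambda_0$ and optimize in $v$. The
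result is
$$|\nabla\log P_tf|^2-\frac1{a(t)\theta(t)}\,\partial_t\log P_tf\le\frac n{2a(t)},$$
which is the estimate of \cite{LY} for $K=0$ and that of \cite{LX} for $K>0$.

\section{Appendix}

We prove the two approximations used in Section 4. Distances between laws are in
total variation, and $O_2(\cdot)$ denotes a bound in $L^2(\PP)$. We use the
standard fact that the process leaves a fixed neighborhood of its starting point
before time $t$ with probability $O(t^j)$ for every $j$, locally uniformly in the
starting point. In particular, both lemmas depend only on the generator near $o$.

\begin{lem}\label{A1}
Let $o$ be an interior point, and let $h:M\to\R$ be measurable, smooth near $o$,
with $|\nabla h|=1$ there. Then, as $t\to0$ and uniformly for $x$ near $o$, the
image of $P_t(x,\cdot)$ under $h$ is within $O(t^{3/2})$ of
$$\NN\Big(h(x)+tLh(x),\ 2t\big\{1+t\la\nabla Lh,\nabla h\ra(x)\big\}\Big).$$
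\end{lem}

\begin{proof}
Let $V=Lh$, which is $C^2$ near $o$. Choose an orthonormal frame
$E_1=\nabla h,E_2,\dots,E_d$ on a small closed ball around $o$, and let $\zeta$
be the exit time of this ball. There is a Brownian motion $(W^1,\dots,W^d)$ such
that, for $C^2$ functions $\phi$ and $s\le\zeta$,
$$\dd\phi(X_s)=\sqrt2\sum_iE_i\phi(X_s)\,\dd W^i_s+L\phi(X_s)\,\dd s.$$
Let $c_i=E_iV(x)$. Since $E_iV$ is Lipschitz,
$$V(X_{s\wedge\zeta})-V(x)=\sqrt2\sum_ic_iW_s^i+O_2(s).$$
Define
$$\xi_s=\sqrt2\,W_s^1+\int_0^s\big\{V(X_{\tau\wedge\zeta})-V(x)\big\}\dd\tau
=\sqrt2\,W_s^1+O_2(s^{3/2}).$$
Then $h(X_t)=h(x)+tV(x)+\xi_t$ on $\{\zeta>t\}$, and
$$\dd\xi_s=\sqrt2\,\dd W_s^1+\Big(c_1\xi_s+\sqrt2\sum_{i\ge2}c_iW_s^i+\sqrt2\,\eta_s\Big)\dd s$$
for an adapted process $\eta_s=O_2(s)$. With
$\tilde W_s^1=W^1_s+\int_0^s\eta_\tau\dd\tau$ we obtain
\begin{equation}\label{lin}
\xi_t=\sqrt2\int_0^t\e^{c_1(t-s)}\Big(\dd\tilde W_s^1+\sum_{i\ge2}c_iW_s^i\,\dd s\Big).
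\end{equation}
By the entropy bound for a Brownian motion with adapted drift (see
\cite[Proposition 1]{Le}), the law of $(\tilde W^1,W^2,\dots,W^d)$ on $[0,t]$ has
relative entropy at most $\frac12\E\int_0^t\eta_s^2\dd s=O(t^3)$ with respect to
the Wiener measure. By Pinsker's inequality the two measures are within
$O(t^{3/2})$. Under the Wiener measure, the right side of (\ref{lin}) is centered
normal with variance $2t(1+c_1t+O(t^2))$. This law is within $O(t^2)$ of
$\NN(0,2t(1+c_1t))$. As $c_1=\la\nabla Lh,\nabla h\ra(x)$, the lemma follows.
\end{proof}

\begin{lem}\label{A2}
Let $o,e,k_1,y_\vv$ be as in part {\rm(b)} of Section $4$. There are Markov
kernels $\Pi_\vv$ from $M$ to $\R$ and numbers
$$v_\vv=1+\frac{8k_1}{3\sqrt\pi}\,\vv+O(\vv^{4/3})$$
such that $P_{\vv^2}(o,\cdot)\Pi_\vv$ and $P_{\vv^2}(y_\vv,\cdot)\Pi_\vv$ are
within $O(\vv^{4/3})$ of $\NN(0,v_\vv)$ and $\NN(2^{-1/2},v_\vv)$ respectively.
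\end{lem}

\begin{proof}
We use Fermi coordinates: $z^d$ is the distance to $\partial M$, and
$z^1,\dots,z^{d-1}$ are normal coordinates of $\partial M$ at $o$ along principal
directions, the first being $e$. For $i,j<d$ one has
$g_{ij}=\delta_{ij}-2z^d\II_{ij}(o)+O(|z|^2)$, while $g_{id}=\delta_{id}$ for all
$i$. In these coordinates the process solves
$$\dd z_s=\sqrt2\,\Sigma(z_s)\,\dd W_s+V(z_s)\,\dd s+e_d\,\dd l_s,$$
where $V$ is Lipschitz, $e_d$ is the last coordinate vector, and
$\Sigma=(g^{ij})^{1/2}$ satisfies
$$\Sigma^{dj}=\delta_{dj},\qquad\Sigma^{1j}(z)=\delta_{1j}(1+k_1z^d)+O(|z|^2).$$
Using a cut-off, extend $\Sigma$ and $V$ to bounded Lipschitz functions on the
half-space with the same properties. This changes the law at time $t=\vv^2$ by
less than any power of $\vv$.

The starting point is $(z_0^1,0,\dots,0)$ with $z_0^1\in\{0,\vv\}$, so
$\E\sup_{s\le t}|z_s|^4=O(\vv^4)$. Let $U$ be the Skorokhod reflection at $0$ of
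$\sqrt2\,W^d$. The Skorokhod map is Lipschitz, so
$|z_s^d-U_s|\le2\|V\|_\infty s$. Consequently
\begin{equation}\label{strong}
\frac{z_t^1-tV^1(0)}{\sqrt2\,\vv}=\frac{z_0^1}{\sqrt2\,\vv}
+\frac1\vv\int_0^t(1+k_1U_s)\,\dd W^1_s+O_2(\vv^2).
\end{equation}
For $z$ in the chart let
$$\Pi_\vv(z,\cdot)=\NN\Big(\frac{z^1-tV^1(0)}{\sqrt2\,\vv},\ \vv^{4/3}\Big),$$
and let $\Pi_\vv(z,\cdot)=\NN(0,1)$ elsewhere. Since
$\|\NN(m,v)-\NN(m',v)\|\le|m-m'|/\sqrt v$, dropping the error term in
(\ref{strong}) changes the image law by $O(\vv^{2-2/3})$. As $U$ is independent
of $W^1$, what remains is the mixture
$$\E\,\NN\Big(\frac{z_0^1}{\sqrt2\,\vv},\ \Xi\Big),\qquad
\Xi=\vv^{4/3}+\frac1t\int_0^t(1+k_1U_s)^2\dd s.$$
Let $v_\vv=\E\Xi$. Since $\E U_s=2\sqrt{s/\pi}$, it has the stated expansion, and
$\mathrm{Var}\,\Xi=O(\vv^2)$. Finally, for $v_0\in[\frac12,2]$ and all $v>0$,
$$\big\|\NN(m,v)-\NN(m,v_0)-(v-v_0)\partial_v\NN(m,v_0)\big\|\le C(v-v_0)^2.$$
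This is Taylor's formula when $|v-v_0|\le\frac14$, and follows from the triangle
inequality otherwise. Taking $v=\Xi$, $v_0=v_\vv$ and expectations, we find that
the mixture is within $O(\vv^2)$ of $\NN(z_0^1/(\sqrt2\,\vv),v_\vv)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} D. Bakry, F. Bolley and I. Gentil, \emph{Dimension dependent
hypercontractivity for Gaussian kernels,} Probab. Theory Related Fields
154(2012), 845--874.

\bibitem{BE} D. Bakry and M. Emery, \emph{Hypercontractivit\'e de semi-groupes de
diffusion,} C. R. Acad. Sci. Paris S\'er. I Math. 299(1984), 775--778.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{On Harnack inequalities and
optimal transportation,} Ann. Sc. Norm. Super. Pisa Cl. Sci. 14(2015), 705--727.

\bibitem{BL96} D. Bakry and M. Ledoux, \emph{L\'evy-Gromov's isoperimetric
inequality for an infinite dimensional diffusion generator,} Invent. Math.
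123(1996), 259--281.

\bibitem{BL06} D. Bakry and M. Ledoux, \emph{A logarithmic Sobolev form of the
Li-Yau parabolic inequality,} Rev. Mat. Iberoam. 22(2006), 683--702.

\bibitem{BQ} D. Bakry and Z. Qian, \emph{Some new results on eigenvectors via
dimension, diameter, and Ricci curvature,} Adv. Math. 155(2000), 98--153.

\bibitem{BM} F. Barthe and B. Maurey, \emph{Some remarks on isoperimetry of
Gaussian type,} Ann. Inst. H. Poincar\'e Probab. Statist. 36(2000), 419--434.

\bibitem{Bl} D. Blackwell, \emph{Equivalent comparisons of experiments,} Ann.
Math. Statist. 24(1953), 265--272.

\bibitem{Ha} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat
equation,} Comm. Anal. Geom. 1(1993), 113--126.

\bibitem{Ko} R. Koirala, \emph{Sharp Gaussian isoperimetry along a Ricci flow,}
arXiv:2605.21193.

\bibitem{Le} J. Lehec, \emph{Representation formula for the entropy and functional
inequalities,} Ann. Inst. H. Poincar\'e Probab. Statist. 49(2013), 885--899.

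\bibitem{LX} J. Li and X. Xu, \emph{Differential Harnack inequalities on
Riemannian manifolds I: linear heat equation,} Adv. Math. 226(2011), 4456--4491.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator,} Acta Math. 156(1986), 153--201.

\bibitem{Q} Z. Qian, \emph{A gradient estimate on a manifold with convex
boundary,} Proc. Roy. Soc. Edinburgh Sect. A 127(1997), 171--179.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion,} 3rd ed., Springer, 1999.

\bibitem{St} V. Strassen, \emph{The existence of probability measures with given
marginals,} Ann. Math. Statist. 36(1965), 423--439.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact
Riemannian manifolds,} Probab. Theory Related Fields 109(1997), 417--424.

\bibitem{W04} F.-Y. Wang, \emph{Equivalence of dimension-free Harnack inequality
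and curvature condition,} Integral Equations Operator Theory 48(2004), 547--552.

\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary
and applications,} J. Math. Pures Appl. 94(2010), 304--321; arXiv:0908.2888.

\bibitem{W11} F.-Y. Wang, \emph{Equivalent semigroup properties for the
curvature-dimension condition,} Bull. Sci. Math. 135(2011), 803--815.

\bibitem{W14} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian
Manifolds,} World Scientific, 2014.

\end{thebibliography}
\end{document}
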